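\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\title{Duality and Convexity in Trading Networks with Frictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With frictions, competitive equilibria of trading networks can be inefficient and their prices can form a non-convex set. We show that they are nevertheless the extreme points of an explicit linear program over price distributions, and we prove a strong duality theorem. This answers a question of Schlegel (2022). The only substantive assumptions are full substitutability and the laws of aggregate demand and supply. We also characterize the compact sets that arise as sets of equilibrium prices: they are the sublattices in which any two points are joined by a path with constant or strictly monotone coordinates. The equilibrium set is contractible and varies continuously with preferences and taxes. Without frictions, the same assumptions force demand to be quasi-linear, except in the choice between single trades.

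\emph{JEL-classification:} C61, C78, D47, D52, L14
\end{abstract}

\section{Introduction}

Much of the theory of markets with indivisible goods and quasi-linear utility can be read off a pair of linear programs. Efficient allocations solve the primal and equilibrium prices solve the dual. Hence equilibrium prices form a polyhedron that moves continuously with the valuations (Shapley and Shubik, 1971; Candogan et al., 2021). Taxes, commissions and other frictions appear to destroy this structure. Equilibria need not maximize surplus, and their prices need not be the minimizers of any convex function on price space.

Some of the conclusions are known to survive. Fleiner et al.\ (2019) proved that equilibria exist in trading networks with frictions under full substitutability and a boundedness condition. Schlegel (2022) added the laws of aggregate demand and supply and proved, by breaking ties firm by firm, a lattice theorem and a rural hospitals theorem. He closes by asking whether duality itself can be carried beyond quasi-linear utility. He poses the question for markets without frictions, and considers a positive answer unlikely for markets with frictions.

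We give a positive answer for the model with frictions, and we determine the geometry of its equilibria. Under the assumptions of Schlegel's lattice theorem, and no others, we show that
\begin{itemize}
\item[-] competitive equilibria are the extreme points of an explicit system of linear inequalities, whose unknowns are one probability distribution for each trade (Theorem~\ref{LP}),
\item[-] optimization over equilibria has a dual in which the firms are decoupled, and there is no duality gap (Theorem~\ref{dual}),
\item[-] the equilibrium prices form a contractible, ``ordinally convex'' lattice, and every compact ordinally convex lattice occurs, already in one-to-one matching (Theorem~\ref{shape}),
\item[-] the equilibrium set is continuous in the utility functions, so that no equilibrium disappears or jumps after a small change in taxes (Theorem~\ref{cont}),
\item[-] in the absence of frictions, demand is quasi-linear except where a firm chooses between single trades (Theorem~\ref{rigid}).
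\end{itemize}
The last result shows that the case with frictions is the substantive part of Schlegel's question.

All results start from one observation. Full substitutability and the two laws are together equivalent to a single inequality: if the prices of some trades rise and no other price rises, then total net demand for these trades does not rise (Proposition~\ref{OLD}). The inequality uses only the order of prices. It is therefore linear in the \emph{distribution} of each price, although it is not linear in the price. The average of two equilibrium price vectors need not be an equilibrium, but the quantiles of a solution of our program always are. The inequality also implies that one large, implicit t\^atonnement step ends exactly at an equilibrium if one exists. This gives the geometric results.

Section~2 contains the model and the inequality. Section~3 contains the main results, and Section~4 applies them to two-sided markets and to markets without frictions. Proofs are in the appendices.

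\subsection{Related Literature}

The model is that of Hatfield et al.\ (2013), as extended by Fleiner et al.\ (2019) and Schlegel (2022).\footnote{Numbered references to Schlegel (2022) follow the version arXiv:1808.07924.} It contains the matching markets of Kelso and Crawford (1982) and Demange and Gale (1985). For quasi-linear utility, Candogan et al.\ (2021) identify equilibria with the primal and dual solutions of a submodular flow problem. Beyond quasi-linear utility, N\"oldeke and Samuelson (2018) develop a non-linear duality for one-to-one matching, and Galichon and Jacquet (2024) reduce one-to-one matching with linear transfers to a non-zero-sum game. Galichon et al.\ (2022) derive lattice results from a substitutes condition on correspondences. None of these papers gives a linear program for equilibria with frictions.

Our program is closest in spirit to the description of stable marriages by Rothblum (1992) and Roth et al.\ (1993). Decomposing a fractional solution along quantiles is an idea of Teo and Sethuraman (1998) for that model. Section~\ref{two} shows how Rothblum's constraints and those of Shapley and Shubik both arise from ours. For quasi-linear utility, relatives of our inequality appear in Gul and Stacchetti (2000) and Segal-Halevi et al.\ (2016). Clearing a convexified market and then rounding follows Danilov et al.\ (2001); see also Baldwin et al.\ (2023).

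Quint (1991) characterized the cores of quasi-linear assignment games as ``$45^\circ$-lattices'', and Theorem~\ref{shape} is the counterpart with frictions. For unit demand, its closest precursors are the perturbation lemma of Alkan et al.\ (1991) and the inductive description of equilibria by Alaei et al.\ (2010). Several tools come from non-linear analysis. Resolvents and the testing of a candidate against all points of a graph go back to Minty (1962), and retractions onto fixed point sets to Bruck (1973). Our inequality is analogous to the entropy inequality of Kruzhkov (1970), and passing to distribution functions to gain convexity is analogous to Brenier (2009).

\section{Model}

There are finitely many {\bf firms} $f\in F$ and {\bf trades} $\omega\in\Omega$. Trade $\omega$ has a buyer $b(\omega)$ and a different seller $s(\omega)$. We write $\Omega_{\to f}$ for the {\bf upstream} trades of $f$, which it can buy, $\Omega_{f\to}$ for its {\bf downstream} trades, which it can sell, and $\Omega_f$ for their union. Let $\eta^f_\omega$ be $1$ on $\Omega_{\to f}$, $-1$ on $\Omega_{f\to}$, and $0$ elsewhere.

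We identify a bundle $\Psi\subseteq\Omega_f$ with its {\bf net demand vector} $x\in\{-1,0,1\}^\Omega$, where $x_\omega=\eta^f_\omega$ for $\omega\in\Psi$ and $x_\omega=0$ otherwise. Thus each coordinate in $\Omega_f$ has two possible values. For vectors in $\R^\Omega$ we write $x(A):=\sum_{\omega\in A}x_\omega$ and $\{p>q\}:=\{\omega:p_\omega>q_\omega\}$. The indicator vector of $A$ is $\one_A$.

The utility $u^f(x,p)$ from bundle $x$ at prices $p\in\R^\Omega$ depends only on the prices of the trades in $x$. A bundle is either infeasible, with utility $-\infty$ at all prices, or feasible, with finite utility at all prices. Some bundle is feasible. For feasible bundles we assume:
\begin{itemize}
\item {\bf Continuity}: $u^f(x,\cdot)$ is continuous.
\item {\bf Monotonicity}: $u^f(x,p)$ is strictly decreasing in $p_\omega$ if $x_\omega=1$ and strictly increasing in $p_\omega$ if $x_\omega=-1$.
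\end{itemize}
The firm has {\bf no frictions} if $u^f(x,p)=\tilde u^f(x,-p\cdot x)$ for some $\tilde u^f$. It is {\bf quasi-linear} if $u^f(x,p)=v^f(x)-p\cdot x$.

{\bf Demand} is $D^f(p):=\operatorname{argmax}_x u^f(x,p)$, and {\bf excess demand} is the Minkowski sum $Z(p):=\sum_fD^f(p)$. By continuity,
\begin{equation}\tag{U}\label{U}
D^f(q)\subseteq D^f(p)\quad\text{for all $q$ in some neighborhood of $p$.}
\end{equation}
A {\bf competitive equilibrium} is a pair $[\Psi,p]$ with $\Psi\subseteq\Omega$ such that each firm $f$ demands $\Psi\cap\Omega_f$ at $p$. Let $\E(u,p)$ be the set of all such $\Psi$. The set of equilibrium price vectors is $\E(u):=\{p:0\in Z(p)\}$.

\subsection{Full Substitutability and the Ordinal Law of Demand}

Call $p$ an \emph{upstream improvement} of $p'$ for $f$ if $p\le p'$ on $\Omega_{\to f}$ and $p=p'$ on $\Omega_{f\to}$. Call it a \emph{downstream improvement} if $p\ge p'$ on $\Omega_{f\to}$ and $p=p'$ on $\Omega_{\to f}$. Each of the following conditions requires, for every such pair and every $x'\in D^f(p')$, a bundle $x\in D^f(p)$ with the stated property.
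\begin{itemize}
\item {\bf Same-Side Substitutability (SSS)}: On the improved side, every trade in $x$ whose price is unchanged is also in $x'$.
\item {\bf Cross-Side Complementarity (CSC)}: On the other side, every trade in $x'$ is also in $x$.
\item {\bf Law of Aggregate Demand (LAD)}: After an upstream improvement, $x(\Omega)\ge x'(\Omega)$.
\item {\bf Law of Aggregate Supply (LAS)}: After a downstream improvement, $x(\Omega)\le x'(\Omega)$.
\end{itemize}
{\bf Full Substitutability (FS)} is the conjunction of SSS and CSC. These are the multi-valued conditions of Schlegel (2022). We replace them by one inequality.

\medskip\noindent{\bf Ordinal Law of Demand (OLD)}: For all $p,q$, all $x\in D^f(p)$ and all $y\in D^f(q)$,
\[
x(\{p>q\})\le y(\{p>q\}).
\]

\begin{proposition}\label{OLD}
A firm satisfies FS, LAD and LAS if and only if it satisfies OLD.
\end{proposition}

OLD is preserved by sums and convex hulls, so it passes to $\conv Z$ if all firms satisfy it.

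\begin{remark}\label{classes}
Every firm that signs at most one trade, and is only a buyer or only a seller, satisfies OLD. For a buyer, a violation means choosing $\omega\in\{p>q\}$ at $p$, and choosing at $q$ a bundle $y$ with no trade in $\{p>q\}$. This is impossible, since then $u^f(y,p)\ge u^f(y,q)\ge u^f(\{\omega\},q)>u^f(\{\omega\},p)$. Quasi-linear firms with FS also satisfy OLD, as they obey both laws (Hatfield et al., 2019). Finally, OLD is preserved if each price $p_\omega$ is replaced by a continuous, strictly increasing function of $p_\omega$. Thus arbitrary trade-specific taxes with such net-price schedules are covered.\qed
\end{remark}

The next lemma allows us to round fractional solutions. Generalized polymatroids are defined in Appendix~A.

\begin{lemma}\label{round}
Let $p\in\R^\Omega$.
\begin{enumerate}
\item If $f$ satisfies OLD, then $\conv D^f(p)$ is an integral generalized polymatroid.
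\item Let all firms satisfy OLD, and let $\xi\in[0,1]^\Omega$ satisfy $(\eta^f_\omega\xi_\omega)_{\omega}\in\conv D^f(p)$ for each $f$. Then $\xi\in\conv\{\one_\Psi:\Psi\in\E(u,p)\}$.
\item If all firms satisfy OLD and $\conv Z(p)$ contains a vector $z$ with $\|z\|_1<1$, then $p\in\E(u)$.
\end{enumerate}
\end{lemma}

\section{Results}

Throughout this section, all firms satisfy FS, LAD and LAS.

\subsection{The Integrality Theorem and the Duality Theorem}

The unknown of our program is a profile $\nu=(\nu_\omega)_{\omega\in\Omega}$ of Borel probability measures on $\{0,1\}\times\R$. A point $(i,t)$ records whether the trade is executed and what its price is. For each firm $f$, each $q\in\R^\Omega$ and each $y\in D^f(q)$, there are two constraints:
\begin{align}
\sum_{\omega\in\Omega_f}\int_{\{t>q_\omega\}}(\eta^f_\omega i-y_\omega)\,d\nu_\omega(i,t)&\le0,\label{up}\\
\sum_{\omega\in\Omega_f}\int_{\{t<q_\omega\}}(\eta^f_\omega i-y_\omega)\,d\nu_\omega(i,t)&\ge0.\label{down}
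\end{align}
The constraints are linear and have coefficients $0$ and $\pm1$. Each involves the preferences of one firm only, and none refers to the joint distribution of two trades.

A lottery over pairs $[\Psi,p]$ \emph{induces} $\nu$ if $(\one_\Psi(\omega),p_\omega)$ has law $\nu_\omega$ for each $\omega$. We identify a pair $[\Psi,p]$ with the profile of point masses that it induces. For $\tau\in(0,1)$, the {\bf quantile vector} $p(\tau)$ of $\nu$ is given by
\[
p_\omega(\tau):=\min\{t':\nu_\omega(t\le t')\ge\tau\}.
\]

\begin{theorem}[\bf Integrality]\label{LP}
\leavevmode
\begin{enumerate}
\item A profile $\nu$ satisfies \eqref{up} and \eqref{down} if and only if it is induced by a lottery over competitive equilibria.
\item Every quantile vector of a solution is an equilibrium price vector. The lottery can be chosen to have prices $p(\tau)$ with $\tau$ uniform on $(0,1)$.
\item The extreme points of the set of solutions are exactly the competitive equilibria.
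\end{enumerate}
\end{theorem}

The proof is in Appendix~B, and we sketch it here. That equilibria are solutions is OLD. Conversely, take a solution and a level $\tau$. Let $\xi_\omega(\tau)$ be the probability that $\omega$ is executed, given that its price is $p_\omega(\tau)$. We combine \eqref{up} and \eqref{down} with weights $\tau$ and $1-\tau$. The result bounds an expression in $(q,y)$ by a number $\Delta^f$, and these numbers sum to zero because each trade has one buyer and one seller. For each firm, a fixed point argument gives a pair $(q,y)$ at which the expression is non-negative, and is zero only if the firm is willing to trade the fractional quantities $\xi(\tau)$ at $p(\tau)$. Hence all firms are willing to do so, and Lemma~\ref{round} rounds $\xi(\tau)$.

The assumptions are necessary for the constraints to be valid. Suppose that $(p,x)$ and $(q,y)$ violate OLD for $f$. Give each trade of $f$ its own quasi-linear counterparty, indifferent at the price $p_\omega$. Then $x$ is traded in an equilibrium with prices $p$, and this equilibrium violates \eqref{up}.

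\begin{remark}
The lattice theorem is a special case of Theorem~\ref{LP}. An even lottery over equilibria with prices $p$ and $q$ has the quantile vectors $p\wedge q$ and $p\vee q$. There is also complementary slackness. If $(q,y)$ comes from an equilibrium, the left-hand sides of \eqref{up} sum to zero over firms, so each of these constraints binds. Thus, in any two equilibria, each firm has the same net demand for the set of trades that are more expensive in the first. This extends the decomposition lemma of Demange and Gale (1985) to networks.\qed
\end{remark}

A {\bf plan} for $f$ is a lottery over pairs $(x,p)$ with $p\in\R^{\Omega_f}$ and $x\in D^f(p)$. Plans are {\bf consistent} if, for each trade, the plans of its buyer and its seller give the same law $\nu_\omega$ to $(|x_\omega|,p_\omega)$. Consistent plans describe a large replica of the network in which markets clear trade by trade and price by price, but copies of a firm may face different prices. Integrating OLD against each plan gives \eqref{up} and \eqref{down}. Hence such price dispersion creates no new outcomes.

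\begin{corollary}\label{plans}
The profile $\nu$ of consistent plans is induced by a lottery over competitive equilibria.
\end{corollary}

Now let $K=\prod_\omega K_\omega$ with $K_\omega\subseteq\R$ non-empty and compact. Let each $c_\omega:\{0,1\}\times K_\omega\to\R$ be continuous. For example, $c_\omega$ can be the price, the volume or the tax revenue of trade $\omega$.

\begin{theorem}[\bf Strong Duality]\label{dual}
With the convention $\max\emptyset=-\infty$,
\[
\max_{\substack{p\in K\\ \Psi\in\E(u,p)}}\ \sum_{\omega\in\Omega}c_\omega(\one_\Psi(\omega),p_\omega)
=\inf_{m}\ \sum_{f\in F}\ \max_{\substack{p\in K\\ x\in D^f(p)}}\ \sum_{\omega\in\Omega_f}\big(\tfrac12c_\omega+\eta^f_\omega m_\omega\big)(|x_\omega|,p_\omega),
\]
where $m$ ranges over all profiles of continuous functions $m_\omega:\{0,1\}\times K_\omega\to\R$.
\end{theorem}

In the dual, the multiplier $m_\omega$ divides the objective of a trade between its two parties. Each firm then chooses prices and a demanded bundle on its own, with no market clearing condition. For $c=0$ the theorem is an alternative: either there is an equilibrium with prices in $K$, or some $m$ makes the sum on the right negative.

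\subsection{The Shape of the Equilibrium Set}

Call $L\subseteq\R^n$ {\bf ordinally convex} if any two of its points are joined by a continuous path in $L$ along which each coordinate is constant or strictly monotone. Such a path is a line segment after a suitable increasing change of scale in each coordinate.

\begin{theorem}[\bf Characterization of Equilibrium Sets]\label{shape}
\leavevmode
\begin{enumerate}
\item If $\E(u)$ is non-empty, it is a closed, contractible and ordinally convex sublattice of $\R^\Omega$. Moreover, there is a retraction $\pi:\R^\Omega\to\E(u)$ that is order-preserving and non-expansive in the $\ell_1$-norm.
\item Let $L\subseteq\R^n$ be a non-empty, compact, ordinally convex sublattice. Then there is a one-to-one market with $n$ sellers and $n$ buyers in which $L$ is the projection of $\E(u)$ on $n$ of the trades. It is also the set of the sellers' equilibrium payoff vectors.
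\end{enumerate}
\end{theorem}

Both ordinal convexity and the lattice property are preserved by coordinate projections. So a non-empty compact set is the set of equilibrium prices of some trades in some network \emph{if and only if} it is an ordinally convex sublattice. Intermediaries, cycles and multi-unit demand produce no shapes beyond those of one-to-one matching.

The first part rests on an implicit t\^atonnement step, in which prices move in proportion to excess demand at the \emph{new} prices.

\begin{lemma}\label{res}
For each $r\in\R^\Omega$ and $\lambda>0$ there is exactly one vector $q=:J_\lambda(r)$ with $q-r\in\lambda\conv Z(q)$. It satisfies
\begin{equation}\label{ne}
\|(J_\lambda(r)-J_\lambda(r'))^+\|_1\le\|(r-r')^+\|_1 .
\end{equation}
If $\|J_\lambda(r)-r\|_1<\lambda$, then $J_\lambda(r)\in\E(u)$ and $J_{\lambda'}(r)=J_\lambda(r)$ for all $\lambda'\ge\lambda$. This is the case whenever $\lambda>2\|r-p\|_1$ for some $p\in\E(u)$.
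\end{lemma}

The retraction is $\pi(r):=\lim_{\lambda\to\infty}J_\lambda(r)$. The path between two equilibria is the image under $\pi$ of the segment between them. The second part of the theorem uses a description by inequalities in two prices.\footnote{That sublattices of $\R^n$ are determined by two-dimensional projections is classical (Topkis, 1976). What we need is the continuity and strict monotonicity of the boundaries.}

\begin{lemma}\label{two-var}
Let $L\subseteq\R^n$ be a non-empty, compact, ordinally convex sublattice with least element $\underline p$ and greatest element $\bar p$. For $t\in[\underline p_j,\bar p_j]$, let $g_{ij}(t):=\max\{p_i:p\in L,\ p_j\le t\}$. Then $g_{ij}$ is continuous, and it is strictly increasing until it reaches $\bar p_i$. Moreover, $g_{jj}(t)=t$ and
\[
L=\{p\in[\underline p,\bar p]:p_i\le g_{ij}(p_j)\text{ for all }i,j\}.
\]
\end{lemma}

\begin{example}
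Let $L:=\{p\in[0,2]^2:p_1\le p_2\le p_1+\frac14\sin^2(\pi p_1)\}$, where $\pi$ is here the constant. This is the region between two strictly increasing curves, so it is an ordinally convex sublattice. It consists of two lenses that touch at $(1,1)$. Hence an equilibrium set need not even be homeomorphic to a convex set.\qed
\end{example}

\begin{remark}
In the discussion after his Lemma~2, Schlegel (2022) states that the equilibrium set can be disconnected.\footnote{He refers to an example in Roth and Sotomayor (1988). We have not re-examined that example, and nothing here depends on it.} This does happen if FS is imposed only where demand is single-valued, as his Example~1 shows. By Theorem~\ref{shape}, it cannot happen under the assumptions of his lattice theorem.\qed
\end{remark}

\subsection{Continuity}

Let $u_1,u_2,\dots$ be utility profiles that satisfy our assumptions and have the same feasible bundles as $u$. Write $u_k\to u$ if the utility of each firm from each feasible bundle converges locally uniformly in prices. Upper hemi-continuity of equilibria is standard. The point of the next theorem is that lower hemi-continuity holds too, with no genericity assumption.

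\begin{theorem}[\bf Continuity of Equilibria]\label{cont}
Let $u_k\to u$ and $\E(u)\ne\emptyset$. Then $\E(u_k)\neq\emptyset$ for large $k$, and every point of $\E(u)$ is a limit of points $p^k\in\E(u_k)$. If $\E(u)$ is bounded, then $\E(u_k)\to\E(u)$ in the Hausdorff distance. In particular, the least and the greatest equilibrium prices converge.
\end{theorem}

\section{Applications}

\subsection{Two-sided Matching Markets}\label{two}

Let hospitals have quasi-linear utility with gross substitutes valuations. Let each doctor take at most one job and have any continuous, strictly increasing utility from the net wage. Each match may have its own continuous, strictly increasing net-wage schedule. By Remark~\ref{classes}, Theorems~\ref{LP}--\ref{cont} apply to this market. In particular, as taxes vanish, every equilibrium wage vector of the untaxed market is a limit of equilibrium wage vectors of the taxed markets.

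In one-to-one markets our constraints contain two classical systems. Assume that the utility of each match has full range in the wage. Consider a hospital $h$, a doctor $d$, and a wage $t$ that is acceptable to both and is not an atom of the wage distribution of this match. Let $U_h$ and $U_d$ be their utilities under a solution. Apply \eqref{down} for $h$ at the wages $q$ at which every doctor gives $h$ the utility $u^h(d,t)$, with $y$ the bundle that hires $d$. This gives $\Pr[p_{hd}<t]\le\Pr[U_h>u^h(d,t)]$. In the same way, \eqref{up} for $d$ gives $\Pr[p_{hd}>t]\le\Pr[U_d>u^d(h,t)]$. Adding,
\[
\Pr[U_h>u^h(d,t)]+\Pr[U_d>u^d(h,t)]\ge1 .
\]
This is the stability constraint of Rothblum (1992) for the contract with wage $t$. If $u^h(d,t)=\alpha-t$, $u^d(h,t)=t$ and outside options are zero, then integrating over $t\in[0,\alpha]$ gives $\mathbb E U_h+\mathbb E U_d\ge\alpha$. This is the dual constraint of Shapley and Shubik (1971).

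\subsection{Markets without Frictions}

Without frictions, a better price for one trade in a bundle is the same as a gift of money. Under OLD, such a price change cannot affect the choice between two optimal bundles that both contain the trade. This leaves very little room for income effects. Call $p$ {\bf exceptional} for $f$ if $D^f(p)$ contains two different bundles that consist of one trade each, both upstream or both downstream.

\begin{theorem}[\bf Rigidity]\label{rigid}
Let $f$ have no frictions and satisfy FS, LAD and LAS. If $p$ is not exceptional, then for all $q$ near $p$,
\[
D^f(q)=\operatorname{argmin}\{(q-p)\cdot x:x\in D^f(p)\}.
\]
If no price vector is exceptional, then $D^f$ is the demand of a quasi-linear utility function.
\end{theorem}

For example, the last statement covers every intermediary that must sell as many units as it buys, and every hospital that must hire at least two doctors. A network of such firms without frictions has the same equilibria as a quasi-linear network. The exception cannot be dropped, since unit demand is compatible with arbitrary income effects.

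\section{Conclusion}

Frictions remove the welfare objective from a trading network, but they leave a linear program in place. The program is infinite-dimensional, and quantiles play the role that averages play under quasi-linear utility. The equilibrium set remains contractible and continuous, and it is restricted by nothing beyond the lattice property and ordinal convexity when it is compact.

Our proofs use continuous prices and strict monotonicity. They do not address the other question of Schlegel (2022), on networks with indifferences and no transfers. It would also be interesting to know whether Theorem~\ref{LP} extends to a continuum of trades.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=0pt}
\item Alaei, S., K. Jain and A. Malekian (2010). Competitive equilibria in two sided matching markets with non-transferable utilities. arXiv:1006.4696.
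\item Alkan, A., G. Demange and D. Gale (1991). Fair allocation of indivisible goods and criteria of justice. \emph{Econometrica} 59.
\item Baldwin, E., R. Jagadeesan, P. Klemperer and A. Teytelboym (2023). The equilibrium existence duality. \emph{J. Polit. Econ.} 131.
\item Brenier, Y. (2009). $L^2$ formulation of multidimensional scalar conservation laws. \emph{Arch. Ration. Mech. Anal.} 193.
\item Bruck, R. E. (1973). Properties of fixed-point sets of nonexpansive mappings in Banach spaces. \emph{Trans. Amer. Math. Soc.} 179.
\item Candogan, O., M. Epitropou and R. Vohra (2021). Competitive equilibrium and trading networks: A network flow approach. \emph{Oper. Res.} 69.
\item Danilov, V., G. Koshevoy and K. Murota (2001). Discrete convexity and equilibria in economies with indivisible goods and money. \emph{Math. Social Sci.} 41.
\item Demange, G. and D. Gale (1985). The strategy structure of two-sided matching markets. \emph{Econometrica} 53.
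\item Fleiner, T., R. Jagadeesan, Z. Jank\'o and A. Teytelboym (2019). Trading networks with frictions. \emph{Econometrica} 87.
\item Frank, A. and \'E. Tardos (1988). Generalized polymatroids and submodular flows. \emph{Math. Program.} 42.
\item Fujishige, S. (2005). \emph{Submodular Functions and Optimization}, 2nd ed. Elsevier.
\item Galichon, A. and A. Jacquet (2024). The matching problem with linear transfers is equivalent to a hide-and-seek game. Preprint.
\item Galichon, A., L. Samuelson and L. Vernet (2022). Monotone comparative statics for equilibrium problems. arXiv:2207.06731.
\item Gul, F. and E. Stacchetti (2000). The English auction with differentiated commodities. \emph{J. Econ. Theory} 92.
\item Hatfield, J. W., S. D. Kominers, A. Nichifor, M. Ostrovsky and A. Westkamp (2013). Stability and competitive equilibrium in trading networks. \emph{J. Polit. Econ.} 121.
\item Hatfield, J. W., S. D. Kominers, A. Nichifor, M. Ostrovsky and A. Westkamp (2019). Full substitutability. \emph{Theor. Econ.} 14.
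\item Kelso, A. S. and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50.
\item Kruzhkov, S. N. (1970). First order quasilinear equations in several independent variables. \emph{Math. USSR Sb.} 10.
\item Minty, G. J. (1962). Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29.
\item N\"oldeke, G. and L. Samuelson (2018). The implementation duality. \emph{Econometrica} 86.
\item Quint, T. (1991). Characterization of cores of assignment games. \emph{Int. J. Game Theory} 19.
\item Roth, A. E., U. G. Rothblum and J. H. Vande Vate (1993). Stable matchings, optimal assignments, and linear programming. \emph{Math. Oper. Res.} 18.
\item Roth, A. E. and M. Sotomayor (1988). Interior points in the core of two-sided matching markets. \emph{J. Econ. Theory} 45.
\item Rothblum, U. G. (1992). Characterization of stable matchings as extreme points of a polytope. \emph{Math. Program.} 54.
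\item Schlegel, J. C. (2022). The structure of equilibria in trading networks with frictions. \emph{Theor. Econ.} 17, 801--839.
\item Segal-Halevi, E., A. Hassidim and Y. Aumann (2016). Demand-flow of agents with gross-substitute valuations. \emph{Oper. Res. Lett.} 44.
\item Shapley, L. S. and M. Shubik (1971). The assignment game I: The core. \emph{Int. J. Game Theory} 1.
\item Sion, M. (1958). On general minimax theorems. \emph{Pacific J. Math.} 8.
\item Teo, C.-P. and J. Sethuraman (1998). The geometry of fractional stable matchings and its applications. \emph{Math. Oper. Res.} 23.
\item Topkis, D. M. (1976). The structure of sublattices of the product of $n$ lattices. \emph{Pacific J. Math.} 65.
\end{list}}

\appendix

\section{Proofs for Section 2}

\subsection*{Proof of Proposition~\ref{OLD}}
\begin{proof}
Fix the firm, write $D=D^f$ and $N=\Omega_f$, and work in $\R^N$. We first note a consequence of monotonicity.

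\smallskip\noindent$(*)$ \emph{Let $q\le r$ and $A=\{r>q\}$. There is a vector $w$, strictly between $q$ and $r$ on $A$ and equal to them off $A$, such that all bundles in $D(w)$ agree on $A$.}

\smallskip Indeed, among the vectors in this box choose $w$ with $|D(w)|$ minimal. By \eqref{U}, $D$ is constant on the box near $w$. If two bundles in $D(w)$ differed at $\omega\in A$, a small change in $w_\omega$ would change the utility of exactly one of them, a contradiction. Taking $A=N$ shows that the set $R$ of prices with single-valued demand is dense. It is open by \eqref{U}.

Assume FS, LAD and LAS. We use Proposition~A.4 of Schlegel (2022): under CSC, LAD and LAS, each $x\in D(p)$ is the only demanded bundle at some prices arbitrarily close to $p$.

\emph{Step 1.} For $q\le r$, call $(y,z)\in D(q)\times D(r)$ \emph{aligned} if $z\ge y$ on $\{q=r\}$ and $z(N)\le y(N)$. Note that this implies $z(\{r>q\})\le y(\{r>q\})$. We show that every $y\in D(q)$, and every $z\in D(r)$, belongs to an aligned pair.

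Let $r'$ agree with $r$ upstream and with $q$ downstream. Given $y$, there are arbitrarily small vectors $d$ with $D(q+d)=\{y\}$. This is an open condition on $d$, and $R$ is open and dense. So we may also assume that $D(r'+d)=\{y'\}$ and $D(r+d)=\{z\}$ are singletons, and that $z\in D(r)$ by \eqref{U}. The vector $q+d$ is an upstream improvement of $r'+d$. Hence SSS, CSC and LAD give $y'\ge y$ on $\{q=r'\}$ and $y'(N)\le y(N)$. The vector $r+d$ is a downstream improvement of $r'+d$. Hence SSS, CSC and LAS give $z\ge y'$ on $\{r'=r\}$ and $z(N)\le y'(N)$. Thus $(y,z)$ is aligned. If $z$ is given, start instead with $D(r+d)=\{z\}$.

\emph{Step 2.} Let $q\le r$ and $A=\{r>q\}$, and let $y\in D(q)$ and $z\in D(r)$ be arbitrary. Take $w$ from $(*)$. By Step~1, there are $y',z'\in D(w)$ such that $(y,y')$ and $(z',z)$ are aligned. Therefore $z(A)\le z'(A)=y'(A)\le y(A)$.

\emph{Step 3.} Let $x\in D(p)$, $y\in D(q)$ and $A=\{p>q\}$. By Step~1, some $z\in D(p\vee q)$ satisfies $z\ge x$ on $A$. Since $\{p\vee q>q\}=A$, Step~2 gives $x(A)\le z(A)\le y(A)$. This is OLD.

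Conversely, assume OLD, and let $p\le p'$ and $x'\in D(p')$. Let $E$ be the set of $\omega\in\{p=p'\}$ at which $x'_\omega$ takes the smaller of its two possible values. Obtain $\tilde p$ from $p$ by slightly raising the prices in $E$ and slightly lowering the other prices in $\{p=p'\}$. Take $x\in D(\tilde p)\subseteq D(p)$. As $\{\tilde p>p'\}=E$, OLD gives $x(E)\le x'(E)$. So $x=x'$ on $E$, and $x\le x'$ on $\{p=p'\}$. As $\{p'>\tilde p\}=N\setminus E$, OLD also gives $x(N\setminus E)\ge x'(N\setminus E)$, so $x(N)\ge x'(N)$. This proves SSS, CSC and LAD for upstream improvements. The mirror argument for $p\ge p'$ proves SSS, CSC and LAS for downstream improvements.
\end{proof}

\subsection*{Proof of Lemma~\ref{round}}

Let $\rho$ be a submodular and $\beta$ a supermodular set function, both integer-valued and zero at $\emptyset$, such that $\rho(A)-\beta(B)\ge\rho(A\setminus B)-\beta(B\setminus A)$ for all $A,B$. Then
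\[
Q(\beta,\rho):=\{w:\beta(A)\le w(A)\le\rho(A)\text{ for all }A\}
\]
is an \emph{integral generalized polymatroid}. We use three standard facts (Frank and Tardos, 1988; Fujishige, 2005). Products of such polytopes are again of this kind. The intersection of two of them has integer vertices. Each of their edges is parallel to a unit vector or to the difference of two unit vectors.

\begin{proof}
Let $W$ be $D^f$ or $Z$. It satisfies \eqref{U} and OLD. Let $\rho(A)$ and $\beta(A)$ be the maximum and the minimum of $x(A)$ over $x\in W(p)$. We claim that for every vector $c$, some $x\in W(p)$ satisfies
\begin{equation}\label{greedy}
x(\{c>t\})=\rho(\{c>t\})\quad\text{and}\quad x(\{c<-t\})=\beta(\{c<-t\})\quad\text{for all }t\ge0 .
\end{equation}
Let $A_1\subset\dots\subset A_k$ and $B_1\subset\dots\subset B_l$ be the two families of level sets. They live on disjoint coordinates. Starting from $p$, lower the prices on $A_1$, then on $A_2$, and so on. Then raise the prices on $B_1$, then on $B_2$, and so on. By \eqref{U}, we can make each step so small that $W$ does not gain elements. A vector $x$ in the final set lies in $W(p)$ and in $W(q)$ for each intermediate $q$. After the step for $A_j$ we have $\{p>q\}=A_j$, so OLD gives $x(A_j)\ge y(A_j)$ for all $y\in W(p)$. After the step for $B_j$ we have $\{q>p\}=B_j$, so $x(B_j)\le y(B_j)$ for all $y\in W(p)$. This proves \eqref{greedy}.

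Applying \eqref{greedy} to $\one_A+\one_B$, $-\one_A-\one_B$ and $\one_A-\one_B$ gives the three required inequalities for $\rho$ and $\beta$. For example, the first choice gives $\rho(A\cup B)+\rho(A\cap B)=x(A)+x(B)\le\rho(A)+\rho(B)$. Moreover,
\[
c\cdot w=\int_0^\infty\big[w(\{c>t\})-w(\{c<-t\})\big]\,dt .
\]
So the vector $x$ in \eqref{greedy} maximizes $c\cdot w$ over $Q(\beta,\rho)\supseteq W(p)$. Since $c$ is arbitrary, $\conv W(p)=Q(\beta,\rho)$. This proves part~1.

For part~2, use the ground set of pairs $(f,\omega)$ with $\omega\in\Omega_f$. Let $Q_1:=\prod_f\conv D^f(p)$. Let $Q_2$ be the product, over trades, of the segments $\{(t,-t):0\le t\le1\}$ in the coordinates $(b(\omega),\omega)$ and $(s(\omega),\omega)$. Both are integral generalized polymatroids, and $(\eta^f_\omega\xi_\omega)\in Q_1\cap Q_2$. So this point is a convex combination of integer points of $Q_1\cap Q_2$. The set $D^f(p)$ consists of vertices of a unit cube, so it contains every integer point of its convex hull. Hence the integer points of $Q_1\cap Q_2$ correspond to the sets in $\E(u,p)$.

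For part~3, take $W=Z$. For each $A$ we have $\beta(A)\le z(A)<1$ and $\rho(A)\ge z(A)>-1$. By integrality, $\beta(A)\le0\le\rho(A)$. Thus $0\in\conv Z(p)=\sum_f\conv D^f(p)$, and part~2 shows that $\E(u,p)\ne\emptyset$.
\end{proof}

\section{Proofs for Section 3}

\subsection*{Proof of Theorem~\ref{LP}}
\begin{proof}
For a point mass at an equilibrium, \eqref{up} and \eqref{down} are instances of OLD. By integration they hold for all lotteries over equilibria.

Conversely, let $\nu$ be a solution. By linearity, \eqref{up} and \eqref{down} hold for all $y\in\conv D^f(q)$. Let $H^-_\omega(t)$ and $H_\omega(t)$ be the probabilities under $\nu_\omega$ that the price is below $t$ and at most $t$, respectively. Let $\theta_\omega:\R\to[0,1]$ be a Borel version of the probability that $i=1$ given the price. Define
\[
\xi_\omega(\tau):=\theta_\omega(p_\omega(\tau)),\qquad G_\omega(\sigma):=\int_0^\sigma\xi_\omega(\tau)\,d\tau .
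\]
The function $G_\omega$ is affine, with slope $\theta_\omega(t)$, on each interval $[H^-_\omega(t),H_\omega(t)]$. The constraints become
\begin{align*}
\sum_{\omega\in\Omega_f}\Big[\eta^f_\omega\big(G_\omega(1)-G_\omega(H_\omega(q_\omega))\big)-y_\omega\big(1-H_\omega(q_\omega)\big)\Big]&\le0,\\
\sum_{\omega\in\Omega_f}\Big[\eta^f_\omega G_\omega(H^-_\omega(q_\omega))-y_\omega H^-_\omega(q_\omega)\Big]&\ge0 .
\end{align*}
For almost every $\tau\in(0,1)$, each $p_\omega(\cdot)$ is continuous at $\tau$ and $G'_\omega(\tau)=\xi_\omega(\tau)$. Fix such a $\tau$.

\emph{Step 1: Combining the constraints.} Let $\sigma_\omega(t):=(1-\tau)H^-_\omega(t)+\tau H_\omega(t)$. Multiply the first constraint by $\tau$ and subtract $1-\tau$ times the second. Using that $G_\omega$ is affine on $[H^-_\omega(q_\omega),H_\omega(q_\omega)]$, and writing $\sigma_\omega=\sigma_\omega(q_\omega)$, we obtain
\begin{equation}\label{key}
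\sum_{\omega\in\Omega_f}\Big[(\sigma_\omega-\tau)y_\omega-\eta^f_\omega\big(G_\omega(\sigma_\omega)-G_\omega(\tau)\big)\Big]\le\Delta^f:=\sum_{\omega\in\Omega_f}\eta^f_\omega\big(G_\omega(\tau)-\tau G_\omega(1)\big).
\end{equation}
The number $\Delta^f$ does not depend on $(q,y)$, and $\sum_f\Delta^f=0$.

\emph{Step 2: Controlling each term.} Fix $\omega$ and let $t_0:=p_\omega(\tau)$. If $t>t_0$, continuity gives $\tau'>\tau$ with $p_\omega(\tau')<t$, so $\sigma_\omega(t)\ge H^-_\omega(t)\ge\tau'>\tau$. If $t<t_0$, then $\sigma_\omega(t)\le H_\omega(t)<\tau$. Define $e_\omega(\tau):=0$ and
\[
e_\omega(\sigma):=\Big|\frac{G_\omega(\sigma)-G_\omega(\tau)}{\sigma-\tau}-\xi_\omega(\tau)\Big|\quad\text{for }\sigma\in[0,1]\setminus\{\tau\}.
\]
This function is continuous on $[0,1]$. It vanishes on the interval $[H^-_\omega(t_0),H_\omega(t_0)]$, which contains $\tau$ and $\sigma_\omega(t_0)$. As $t\to t_0$ from either side, $\sigma_\omega(t)$ tends to an endpoint of this interval. Therefore
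\[
\bar e(h):=\sup\{e_\omega(\sigma_\omega(t)):|t-t_0|\le h\}
\]
is bounded and non-decreasing, and it tends to $0$ as $h\to0$. For $h\ge0$, put
\[
\phi_\omega(t_0\pm h):=\pm\Big(h+\int_1^2\bar e(hv)\,dv\Big).
\]
Then $\phi_\omega$ is an increasing homeomorphism of $\R$ with $\phi_\omega(t_0)=0$. For $t\ne t_0$, it satisfies $|\phi_\omega(t)|>e_\omega(\sigma_\omega(t))$, and $\phi_\omega(t)$ has the same strict sign as $\sigma_\omega(t)-\tau$.

\emph{Step 3: Choosing the constraint.} Fix $f$. For $y\in[-1,1]^{\Omega_f}$, define prices by $q_\omega(y):=\phi_\omega^{-1}(y_\omega-\eta^f_\omega\xi_\omega(\tau))$. By \eqref{U} and Kakutani's theorem, there is a $y$ with $y\in\conv D^f(q(y))$. Let $q:=q(y)$, so that $y_\omega=\eta^f_\omega\xi_\omega(\tau)+\phi_\omega(q_\omega)$. The term for $\omega$ on the left of \eqref{key} equals
\[
(\sigma_\omega-\tau)\phi_\omega(q_\omega)-\eta^f_\omega\big[G_\omega(\sigma_\omega)-G_\omega(\tau)-(\sigma_\omega-\tau)\xi_\omega(\tau)\big].
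\]
If $q_\omega=p_\omega(\tau)$, this is zero. Otherwise it is at least $|\sigma_\omega-\tau|\,\big(|\phi_\omega(q_\omega)|-e_\omega(\sigma_\omega)\big)>0$.

Hence $\Delta^f\ge0$ for every firm. These numbers sum to zero, so they all vanish. For each firm, the pair $(q,y)$ must then satisfy $q=p(\tau)$ on $\Omega_f$, which means that
\[
(\eta^f_\omega\xi_\omega(\tau))_\omega\in\conv D^f(p(\tau)).
\]

\emph{Step 4: The lottery.} By Lemma~\ref{round}, for almost every $\tau$ the vector $\xi(\tau)$ is a convex combination of vectors $\one_\Psi$ with $\Psi\in\E(u,p(\tau))$. The family $\E(u,p(\tau))$ takes finitely many values, each on a Borel set. Fixing a triangulation of each of the corresponding polytopes, we obtain weights that are measurable in $\tau$. Draw $\tau$ uniformly and then draw $\Psi$ with these weights. The pair $[\Psi,p(\tau)]$ is almost surely an equilibrium. Given $\tau$, trade $\omega$ is executed with probability $\theta_\omega(p_\omega(\tau))$. So this lottery induces $\nu$. Since $\E(u)$ is closed by \eqref{U} and $p(\cdot)$ is left-continuous, $p(\tau)\in\E(u)$ for every $\tau$. This proves parts 1 and 2.

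For part~3, profiles of point masses are clearly extreme, and by part~1 such a profile is a solution if and only if it is an equilibrium. Suppose that a solution has a component $\nu_\omega$ that is not a point mass. Choose a Borel set whose $\nu_\omega$-measure is strictly between $0$ and $1$. Condition the lottery from part~1 on the event that $(\one_\Psi(\omega),p_\omega)$ lies in this set, and on its complement. This writes $\nu$ as a proper mixture of two different solutions.
\end{proof}

\subsection*{Proof of Theorem~\ref{dual}}
\begin{proof}
The set of pairs $(x,p)$ with $p\in\prod_{\omega\in\Omega_f}K_\omega$ and $x\in D^f(p)$ is non-empty and compact. So the profiles $\mu=(\mu^f)_f$ of plans on these sets form a convex, weakly compact set. The function
\[
\mathcal L(\mu,m):=\sum_f\int\sum_{\omega\in\Omega_f}\big(\tfrac12c_\omega+\eta^f_\omega m_\omega\big)(|x_\omega|,p_\omega)\,d\mu^f
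\]
is affine and continuous in each argument. By the minimax theorem of Sion (1958), $\inf_m\sup_\mu\mathcal L=\sup_\mu\inf_m\mathcal L$. The left side is the dual value in the theorem.

Continuous functions separate measures, so $\inf_m\mathcal L(\mu,m)=-\infty$ unless the plans are consistent. If they are, then $\mathcal L(\mu,m)=\sum_\omega\int c_\omega\,d\nu_\omega$ for all $m$. By Corollary~\ref{plans}, this is the expected objective of a lottery over equilibria, whose prices lie in $K$ almost surely. It is therefore at most the primal value. Conversely, each equilibrium with prices in $K$ gives consistent plans with the same objective.
\end{proof}

\subsection*{Proof of Lemma~\ref{res}}
\begin{proof}
Existence follows from Kakutani's theorem for $q\mapsto r+\lambda\conv Z(q)$ on $r+[-\lambda,\lambda]^\Omega$. Let $q=r+\lambda z$ and $q'=r'+\lambda z'$ with $z\in\conv Z(q)$ and $z'\in\conv Z(q')$. For $A=\{q>q'\}$, OLD gives
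\[
\|(q-q')^+\|_1=(r-r')(A)+\lambda(z-z')(A)\le\|(r-r')^+\|_1 .
\]
This proves uniqueness and \eqref{ne}. In particular, $J_\lambda$ is order-preserving and non-expansive.

If $\|q-r\|_1<\lambda$, then $\|z\|_1<1$, and $q\in\E(u)$ by Lemma~\ref{round}. Then $\conv Z(q)$ contains the segment from $0$ to $z$, so $q=J_{\lambda'}(r)$ for all $\lambda'\ge\lambda$. Finally, each $p\in\E(u)$ is a fixed point of $J_\lambda$. Hence $\|q-r\|_1\le\|q-p\|_1+\|p-r\|_1\le2\|p-r\|_1$.
\end{proof}

\subsection*{Proof of Lemma~\ref{two-var}}
\begin{proof}
Let $h^j(t)$ be the greatest element of the compact lattice $\{p\in L:p_j\le t\}$, so that $g_{ij}(t)=h^j_i(t)$. A path in $L$ from $\underline p$ to $\bar p$ takes every value in $[\underline p_j,\bar p_j]$ in coordinate $j$. Thus $h^j_j(t)=t$. The map $h^j$ is non-decreasing. Its right limit at $t$ lies in $L$ and has $j$-th coordinate $t$, so it equals $h^j(t)$.

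For $t>\underline p_j$, take a path from $\underline p$ to $h^j(t)$ as in the definition of ordinal convexity. Each point before its end has $j$-th coordinate $t'<t$, and so lies below $h^j(t')$. This gives left-continuity. If $t<t'$ and $g_{ij}(t)<\bar p_i$, take such a path from $h^j(t)$ to $\bar p$. Shortly after its start, it has $j$-th coordinate below $t'$ and $i$-th coordinate above $g_{ij}(t)$. Thus $g_{ij}(t')>g_{ij}(t)$.

Each $p\in L$ satisfies $p\le h^j(p_j)$ for all $j$. Conversely, if $p\in[\underline p,\bar p]$ satisfies these inequalities, then $p=\bigwedge_jh^j(p_j)\in L$.
\end{proof}

\subsection*{Proof of Theorem~\ref{shape}}
\begin{proof}
\emph{Part 1.} By Lemma~\ref{res}, $\pi=\lim_\lambda J_\lambda$ maps into $\E(u)$, fixes $\E(u)$ and satisfies \eqref{ne}. As a retract of $\R^\Omega$, the set $\E(u)$ is closed and contractible. Let $p,p'\in\E(u)$ and $q=\pi(p\vee p')$. Then $q\ge p\vee p'$ since $\pi$ is order-preserving, and $\|q-p\|_1\le\|p\vee p'-p\|_1$. Hence $q=p\vee p'$. The meet is treated in the same way.

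For ordinal convexity, let $A=\{p'>p\}$ and $B=\{p>p'\}$. Put $r(t):=(1-t)p+tp'$ and $\gamma(t):=\pi(r(t))$. Choose $\lambda$ so large that $\pi=J_\lambda$ on this segment. Then
\[
z^t:=(\gamma(t)-r(t))/\lambda\in\conv Z(\gamma(t)).
\]
Since $\pi$ is order-preserving, $p\wedge p'\le\gamma(t)\le p\vee p'$. So $\gamma$ is constant outside $A\cup B$.

We first show that $z^t(A)=0$. The set $\{\gamma(t)>p\}$ is contained in $A$, and OLD with $0\in Z(p)$ shows that $z^t$ has a non-positive sum on it. On the rest of $A$ we have $\gamma(t)=p\le r(t)$, so $z^t\le0$ there. Thus $z^t(A)\le0$. The same argument with $\{p'>\gamma(t)\}\subseteq A$ and $0\in Z(p')$ gives $z^t(A)\ge0$.

Now let $t<t'$, $d:=z^{t'}-z^t$ and $C:=\{\gamma(t')>\gamma(t)\}\subseteq A\cup B$. OLD gives $d(C)\le0=d(A)$, that is, $d(C\cap B)\le d(A\setminus C)$. But
\[
\lambda d=\gamma(t')-\gamma(t)-(t'-t)(p'-p)
\]
is strictly positive on $C\cap B$ and strictly negative on $A\setminus C$. So both sets are empty, and $\gamma$ is strictly increasing on $A$. Exchanging $p$ and $p'$ shows that it is strictly decreasing on $B$.

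\emph{Part 2.} Take $g_{ij}$ and $h^j$ from Lemma~\ref{two-var} and its proof. Let $t_{ij}\le\bar p_j$ be the least point at which $g_{ij}$ equals $\bar p_i$. Let $\tilde g_{ij}$ agree with $g_{ij}$ on $[\underline p_j,t_{ij}]$ and have slope one elsewhere. It is an increasing homeomorphism of $\R$, with $\min\{\tilde g_{ij},\bar p_i\}=g_{ij}$ on $[\underline p_j,\bar p_j]$. Also, $\tilde g_{ii}$ is the identity.

There is one trade for each buyer $i$ and seller $j$, with price $P_{ij}$, and each agent can sign at most one trade. Seller $j$ gets $P_{ij}$ from selling to $i$, and $\underline p_j$ from not selling. Buyer $i$ gets $\bar p_i-\tilde g_{ij}(P_{ij})$ from buying from $j$, and $0$ from not buying. All agents satisfy OLD by Remark~\ref{classes}.

For $p\in L$, the prices $P_{ij}=p_j$ and the matching of each buyer $i$ with seller $i$ form an equilibrium, because $\underline p\le p\le\bar p$ and $p_i\le\tilde g_{ij}(p_j)$.

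Conversely, let $P\in\E(u)$. We use the rural hospitals theorem (Schlegel, 2022, Theorem~1): given an equilibrium and a second equilibrium price vector, the latter is supported by a set of trades that gives each firm the same number of purchases minus sales. Hence $P$ is supported by a perfect matching, say of buyer $i$ with seller $\mu(i)$. Let $p_j$ be the price that seller $j$ receives. Then $p_j\ge\underline p_j$ and $p_j\ge P_{ij}$ for all $i$. Optimality for buyer $i$ gives
\begin{equation}\label{buyer}
\tilde g_{i\mu(i)}(p_{\mu(i)})\le\bar p_i\quad\text{and}\quad\tilde g_{i\mu(i)}(p_{\mu(i)})\le\tilde g_{ij}(P_{ij})\le\tilde g_{ij}(p_j)\quad\text{for all }j .
\end{equation}
The first inequality shows that $p_{\mu(i)}\le t_{i\mu(i)}$. So $p\le\bar p$, and we may replace $\tilde g_{i\mu(i)}$ by $g_{i\mu(i)}$ on the left. With $j=i$ we get $g_{i\mu(i)}(p_{\mu(i)})\le P_{ii}\le p_i$. Thus $h^{\mu(i)}(p_{\mu(i)})\le h^i(p_i)$ for every $i$. Going around the cycles of $\mu$, all these inequalities are equalities. Their $i$-th coordinates give $g_{i\mu(i)}(p_{\mu(i)})=P_{ii}=p_i$. Now \eqref{buyer} yields $p_i\le g_{ij}(p_j)$ for all $i,j$. Hence $(P_{ii})_i=p\in L$.
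\end{proof}

\subsection*{Proof of Theorem~\ref{cont}}
\begin{proof}
Let $Z_k$, $J_{k,\lambda}$ and $\pi_k$ refer to $u_k$. Fix $r$, and take $\lambda$ with $\|J_\lambda(r)-r\|_1<\lambda$, so that $J_\lambda(r)=\pi(r)$. The sequence $q^k:=J_{k,\lambda}(r)$ is bounded. Suppose that it converges to $q$ along a subsequence. A bundle that is not optimal at $q$ under $u$ is eventually not optimal at $q^k$ under $u_k$. So eventually $Z_k(q^k)\subseteq Z(q)$, and therefore $q-r\in\lambda\conv Z(q)$. By uniqueness, $q=\pi(r)$.

Thus $q^k\to\pi(r)$, and eventually $\|q^k-r\|_1<\lambda$. By Lemma~\ref{res}, $q^k$ is then an equilibrium price vector for $u_k$, and $q^k=\pi_k(r)$. Taking $r\in\E(u)$ proves the first claim.

The maps $\pi_k$ are non-expansive, so they converge to $\pi$ uniformly on compact sets. Let $\E(u)$ lie in the interior of a closed ball $B$. For large $k$, the set $\pi_k(B)$ also lies in the interior of $B$. So $\E(u_k)$ meets the interior and misses the boundary. Being connected, it lies in $B$. Hence $\E(u_k)=\pi_k(B)$ converges to $\pi(B)=\E(u)$ in the Hausdorff distance. The coordinatewise minima and maxima of these lattices then converge as well.
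\end{proof}

\section{Proof of Theorem~\ref{rigid}}
\begin{proof}
Write $D=D^f$ and $\tilde u=\tilde u^f$, and work in $\R^{\Omega_f}$. We first show that a bundle $x\in D(q)$ remains demanded when the price of one of its trades improves by any amount. In addition to this improvement, move every other price by $\epsilon$: down where $x_\omega$ takes the larger of its two possible values, and up elsewhere. The improvement itself follows the same rule. OLD, applied to the set of lowered prices and to the set of raised prices, shows that $x$ is now the only demanded bundle. Let $\epsilon\to0$ and use \eqref{U}.

Let $p$ be non-exceptional, and let $q$ lie in an open ball around $p$ on which $D(q)\subseteq D(p)$. Take $x\in D(q)$ and a vertex $y$ adjacent to $x$ in $\conv D(p)$. We claim that
\begin{equation}\label{edge}
(q-p)\cdot x\le(q-p)\cdot y .
\end{equation}
By Lemma~\ref{round}, $x-y$ is, up to sign, a unit vector or a difference of two unit vectors. If $x$ and $y$ were non-empty and had no trade in common, they would be two single trades on the same side, which is excluded. So there are three cases.

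If $y=0$, then $\tilde u(x,-q\cdot x)\ge\tilde u(0,0)=\tilde u(x,-p\cdot x)$, which gives \eqref{edge}. If $x=0$, then $\tilde u(y,-q\cdot y)\le\tilde u(0,0)=\tilde u(y,-p\cdot y)$, which also gives \eqref{edge}. If $x$ and $y$ share a trade, improve its price by $w\ge0$, starting from $p$ and from $q$. By the first paragraph, for all $w\ge0$,
\[
\tilde u(x,w-p\cdot x)=\tilde u(y,w-p\cdot y),\qquad \tilde u(x,w-q\cdot x)\ge\tilde u(y,w-q\cdot y).
\]
Choose $w$ so large that $w':=w+(p-q)\cdot x\ge0$. Then
\[
\tilde u(y,w'-p\cdot y)=\tilde u(x,w'-p\cdot x)=\tilde u(x,w-q\cdot x)\ge\tilde u(y,w-q\cdot y),
\]
and monotonicity gives \eqref{edge}.

Thus $x$ minimizes $(q-p)\cdot x$ on $\conv D(p)$. Conversely, each minimizer in $D(p)$ is a vertex. It is therefore the unique minimizer for some $q'$ arbitrarily close to $q$. Then it is demanded at $q'$, and by \eqref{U} also at $q$. This proves the local statement.

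Now let no price vector be exceptional. On the ball around $p$, the convex function $V_p(q):=\max_{x\in D(p)}(p-q)\cdot x$ has subdifferential $-\conv D(q)$. Where two balls overlap, the two functions differ by a constant. Since $\R^{\Omega_f}$ is simply connected, we can add constants and patch them into one function $V$. It is locally convex, hence convex, and $\partial V=-\conv D$.

Define $v(x):=\min_q[V(q)+q\cdot x]$ for bundles that are demanded at some prices, and $v(x):=-\infty$ for the others. Then $v(x)-q\cdot x\le V(q)$ for all $x$ and $q$. Equality holds if and only if $-x\in\partial V(q)$, that is, if and only if $x\in D(q)$. Hence $D$ is the demand of the quasi-linear utility function with valuation $v$.
\end{proof}

\end{document}
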